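\documentclass[12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,cite,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\cP}{\mathcal{P_R}}

\title{\bfseries Analytic bounds on two-field inflation\\
from a complex scalar with soft symmetry breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We analyze inflation driven by the radial and phase modes of a non-minimally
coupled complex scalar with a soft-breaking mass and a small vacuum
expectation value. A numerical survey has reported that Higgs-like, mixed and
natural-like trajectories can all fit the observations. Although the potential
is not separable, we reduce the slow-roll $\delta N$ problem to one integral
along the trajectory and derive inequalities that hold for all couplings and
initial conditions. If the radial mode supplies less than a tenth of the $N$
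e-folds, then $n_s<1-3/N$, which excludes the natural type. Every trajectory
also obeys a lower bound on the tensor-to-scalar ratio, which excludes
non-minimal couplings $\xi\le1.3\times10^{-3}$. The mixed type survives, and
we obtain its spectral index, tensor-to-scalar ratio and non-Gaussianity in
closed form at large $N$.
\end{abstract}

\tableofcontents

\section{Introduction}

Measurements of the cosmic microwave background (CMB) now discriminate sharply
among models of inflation~\cite{Balkenhol}. Natural inflation~\cite{Freese},
whose inflaton is a pseudo Nambu-Goldstone boson (pNGB), is disfavored in its
original form, while Higgs-like inflation with a non-minimal coupling to
gravity~\cite{Bezrukov} remains close to the CMB data. A complex scalar
contains both candidates. One may therefore ask whether a dynamical radial
mode allows the phase to drive inflation when the symmetry-breaking scale is
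small.

Abe, Ito and Yoshioka~\cite{AIY} studied this question for a $\mathrm{U}(1)$
symmetry softly broken by a mass term. They sorted the trajectories into
Higgs, Mixed and Natural types by the number $N_\phi$ of e-folds due to radial
motion, and found allowed regions of all three types numerically. Their
Natural region lies near $\xi\sim10^{-3}$, where $\xi$ is the non-minimal
coupling, with a vacuum expectation value (VEV) far below the Planck scale.

Related models have been treated by other authors. Two-field natural inflation
with a Planckian VEV was studied numerically in Ref.~\cite{Atal}.
Refs.~\cite{McDonough,Lorenzoni} combined a non-minimal coupling with a
breaking term independent of the radial field, and Ref.~\cite{McDonough} found
that the spectral index limits the axion stage there to about 15 e-folds.
Analytic $\delta N$ results usually rely on separable
potentials~\cite{GBW,Vernizzi}, as in the treatment of a complex scalar with
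quartic symmetry breaking by Gong and Lee~\cite{GongLee}. Predictions and
bounds independent of the initial conditions are known for sums of
monomials~\cite{Alabidi,Wenren}. The potential of Ref.~\cite{AIY} is outside
these classes, and we know of no bound that covers its parameter space.

In this work we derive three such bounds, at leading order in slow roll and
for a negligible VEV. The first is a lower bound on $N_\phi$, which shows that
no complete trajectory near $\xi\sim10^{-3}$ is of Natural type. The second
shows that Natural trajectories, wherever they exist, have too red a spectrum.
The third is a lower bound on the tensor-to-scalar ratio for all three types.
We also solve the two-field problem on the large-field plateau, where viable
Mixed trajectories can be exhibited explicitly.

Section~\ref{sec:motion} sets up the trajectories and bounds $N_\phi$.
Section~\ref{sec:obs} derives the observables and compares them with the data,
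and Section~\ref{sec:summary} collects the conclusions. The proofs of the
three bounds are given in the appendices.

\section{Inflaton motion at a small symmetry-breaking scale}
\label{sec:motion}

We first recall the model and then bring its slow-roll equations into a form
suited to inequalities. The reduced Planck mass is set to one.

\subsection{Model and variables}

The field $\Phi=\phi e^{i\chi}/\sqrt2$ has a quartic coupling $\lambda$, a
VEV $v_\phi$, a soft-breaking mass $m_\chi$ and a non-minimal coupling
$\xi>0$. In the Einstein frame the field-space metric for
$\varphi^i=(\phi,\chi)$ and the potential are~\cite{AIY}
\begin{align}
 K_{ij}=\mathrm{diag}\left(\frac{1+bz}{(1+z)^2},\ \frac{\phi^2}{1+z}\right),
 \qquad
 V=\frac{\lambda(\phi^2-v_\phi^2)^2+4m_\chi^2\phi^2\sin^2\chi}{8(1+z)^2},
\end{align}
with $z=\xi\phi^2$ and $b=1+6\xi$. The main analysis of Ref.~\cite{AIY} takes
$v_\phi=10^{-4}$, which is negligible during inflation, and we set $v_\phi=0$.
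The shape of $V$ then depends on the single combination
\begin{align}
 \mu=2\xi m_\chi^2/\lambda>0 .
\end{align}
By symmetry we may take $0<\chi<\pi/2$. On the two boundary lines the motion
is purely radial. We use the variables
\begin{align}
 t=\tan^2\chi,\qquad \ell=\ln(1+t),\qquad
 Q(z)=bz-(b-1)\ln(1+z),\qquad \beta=\frac1{Q'}=\frac{1+z}{1+bz},
\end{align}
and the functions
\begin{align}
 q=\frac{\mu(1+z)\sin^2\chi}{z+2\mu\sin^2\chi},\qquad p=1-q,
 \qquad 0<q\le\frac{1+z}{2}.
 \label{eq:q}
\end{align}
Since $Q'$ is increasing and concave with $Q'(0)=1$, the ratio $Q/z$ is
increasing and
\begin{align}
 Q/z\ge(1+Q')/2\ge1 .
 \label{eq:Qz}
\end{align}
The proofs below also hold for $b=1$, which is the Palatini version of the
model.

\subsection{Slow-roll trajectories and e-folding number}
\label{sec:flow}

In these variables the gradient and the inverse metric are
\begin{align}
 \partial_z\ln V&=\frac{2p}{z(1+z)}, &
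 \partial_\ell\ln V&=\frac{2q}{(1+z)t},\nonumber\\
 K^{zz}&=\frac{4\xi z(1+z)^2}{1+bz}, &
 K^{\ell\ell}&=\frac{4\xi(1+z)t}{z}.
 \label{eq:grad}
\end{align}
Let $N$ be the number of e-folds that remain, and put $n=8\xi N$. The
slow-roll equations $d\varphi^i/dN=K^{ij}\partial_j\ln V$ become
\begin{align}
 \frac{dQ}{dn}=1-q,\qquad z\frac{d\ell}{dn}=q .
 \label{eq:flow}
\end{align}
Their sum, $dn=dQ+z\,d\ell$, contains neither $m_\chi$ nor $\lambda$. This
identity takes the place of separability in what follows.

The variable $\ell$ increases toward the past and can parametrize the
trajectory:
\begin{align}
 \frac{dz}{d\ell}=F(z,\ell)=\beta s z,\qquad
 s=\frac pq=\frac{1-\omega z}{1+z},\qquad
 \omega=1-\frac1{\mu\sin^2\chi}.
 \label{eq:traj}
\end{align}
Because $-1<s\le1+|\omega|$, the solution stays positive and bounded as $\ell$
decreases. It tends to $z=0$ as $\ell\to0$, since
$d(1/z)/d\ell\le\omega/(1+bz)$ and $\int_0\omega\,d\ell=-\infty$. Every
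trajectory thus ends at the origin, and
\begin{align}
 n=Q(z)+\int_0^\ell z(\ell')\,d\ell' .
 \label{eq:n}
\end{align}

Equation~\eqref{eq:n} counts e-folds down to the origin, as in the
horizon-crossing approximation~\cite{KimLiddle}. Along $\chi=0$ the slow-roll
parameter $\varepsilon$ reaches one at $z(1+bz)=8\xi$, where $Q/8\xi<1$, so
this convention adds less than one e-fold there. We accordingly replace the
usual range $N\le60$ by $N\le61$ in numerical statements.

\subsection{Lower bound on the radial e-folds}
\label{sec:radial}

Ref.~\cite{AIY} defines $N_\phi$ by weighting each e-fold with the radial
share of the kinetic energy. From Eqs.~\eqref{eq:grad} and \eqref{eq:flow},
\begin{align}
 \frac{dN_\phi}{dN}=\frac{\beta ts^2}{1+\beta ts^2}.
 \label{eq:share}
\end{align}
A trajectory is of Higgs type if $N_\phi/N>0.9$, of Natural type if
$N_\phi/N<0.1$, and of Mixed type otherwise.

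Let $W=Q/8\xi$, which is the e-folding number of the purely quartic model at
the same radius. In Appendix~\ref{app:radial} we prove
\begin{align}
 N_\phi\ge\tfrac12W_{\max},
 \label{eq:half}
\end{align}
where the maximum is taken over the remaining trajectory. Moreover,
Eqs.~\eqref{eq:q}, \eqref{eq:Qz} and \eqref{eq:flow} give
$dQ/dn\ge(1-Q)/2$, and so $Q\ge1-e^{-n/2}$. Hence, for every $m_\chi$,
$\lambda$ and initial angle,
\begin{align}
 \boxed{\ \frac{N_\phi}{N}\ge\frac{1-e^{-4\xi N}}{16\,\xi N}\ }
 \label{eq:bound1}
\end{align}
For $N\le61$ the right-hand side exceeds $0.22$ at $\xi=10^{-3}$, and it
exceeds $0.1$ for all $\xi\le9\times10^{-3}$. No complete slow-roll trajectory
in this range is of Natural type.

An initial segment of a trajectory can still be purely angular. For
$\mu\to\infty$ the circle $z=1$ solves Eq.~\eqref{eq:traj} and describes
ordinary natural inflation. That stage ends near $\chi=0$ with $W\ge1/8\xi$,
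which is $125$ for $\xi=10^{-3}$, and the quartic term then drives a second
stage.

A temporary failure of slow roll cannot remove this second stage. With a dot
denoting the derivative with respect to elapsed e-folds, the exact homogeneous
field equations give
\begin{align}
 \ddot W+(3-\varepsilon)(\dot W+1)
 =(3-\varepsilon)\,q+\dot\varphi^i\dot\varphi^j\nabla_i\nabla_jW ,
\end{align}
where we used $\nabla W\cdot\nabla\ln V=1-q$. The Hessian of $W$ is diagonal.
Its entries are non-negative because $|\nabla W|^2=z(1+bz)/16\xi$ and
$K_{\chi\chi}$ both increase with $z$. Since $\varepsilon\le3$, the right-hand
side is non-negative. The condition $\dot W\ge-1$, which holds in slow roll,
is therefore preserved through any later oscillation of $\chi$. Lowering $W$
by $\Delta W$ always takes at least $\Delta W$ e-folds.

Stopping the evolution after the angular stage is thus a possible origin of
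the Natural region in Ref.~\cite{AIY}. We have not repeated that numerical
scan and cannot confirm this explanation.

\section{Bounds from cosmological observations}
\label{sec:obs}

We now turn to the perturbations. The combination of Planck, ACT, SPT and
BICEP/Keck data gives~\cite{Balkenhol}
\begin{align}
 n_s&=0.9682\pm0.0032, & r&<0.034 && \text{(CMB)},\nonumber\\
 n_s&=0.9728\pm0.0029, & r&<0.035 && \text{(CMB and DESI)},
 \label{eq:data}
\end{align}
where the limits on $r$ are at 95\% confidence.

\subsection{E-folding gradient and observables}

In the $\delta N$ formalism~\cite{SasakiStewart}, the leading slow-roll
expressions are
\begin{align}
 \cP=\frac{V}{12\pi^2}K^{ij}\partial_iN\partial_jN,\qquad
 r=\frac{8}{K^{ij}\partial_iN\partial_jN},\qquad
 1-n_s=\frac{d\ln\cP}{dN},
\end{align}
evaluated at horizon exit, which we mark with an asterisk where needed. They
include the conversion of isocurvature into curvature perturbations along the
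trajectory. We count the product of $\varepsilon$ and the field-space
curvature as higher order, and assume no further conversion after inflation.

Neighboring solutions of Eq.~\eqref{eq:traj} separate according to
$d\,\delta z/d\ell=-g\,\delta z$, where
\begin{align}
 g=-\partial_zF=\frac\omega b-\frac{1+\omega/b}{(1+bz)^2}<1 .
 \label{eq:g}
\end{align}
Differentiating Eq.~\eqref{eq:n} at fixed $\ell$ gives $\partial_zn=Q'+I$,
with
\begin{align}
 I=\int_0^\ell d\ell'\exp\int_{\ell'}^\ell g\,d\ell'',
 \qquad \frac{dI}{d\ell}=1+gI .
 \label{eq:I}
\end{align}
The other derivative follows from $\partial_\ell n+F\partial_zn=Q'F+z$. Thus
\begin{align}
 A\equiv\beta\,\partial_zn=1+\beta I,\qquad
 B\equiv\frac{\partial_\ell n}{z}=1-\beta sI,\qquad pA+qB=1 .
 \label{eq:AB}
\end{align}
The observables are now fixed by the one integral $I$:
\begin{align}
 \cP=\frac{VS}{192\pi^2\xi},\qquad r=\frac{128\xi}{S},\qquad
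 S=z(1+bz)A^2(1+T^2),\qquad T^2=\frac{\beta tB^2}{A^2}.
 \label{eq:S}
\end{align}
Here $T^2$ is the ratio of the angular to the radial contribution to $\cP$.
Appendix~\ref{app:spectrum} gives the explicit form of $n_s$ and shows that
$0<B\le A$.

Two limits check these formulae. On $\chi=0$ we have $A=1$ and $T=0$, and
recover the small-$m_\chi$ expressions for $n_s$ and $r$ in Ref.~\cite{AIY}.
For $z\ll1$ and $\mu\to\infty$ we have $g=-1$ and $I=\sin^2\chi$. This agrees
with $N=(\phi\sin\chi)^2/4+(\phi\cos\chi)^2/8$, the result for a quadratic
stage followed by a quartic one.

\subsection{Spectral index of the Natural type}

Natural trajectories do exist at larger $\xi$. The circle $z=1$ of
Section~\ref{sec:radial} gives one when $\ell_*>9Q(1)$. However,
Eqs.~\eqref{eq:n} and \eqref{eq:half} force any Natural trajectory to start at
$\ell_*>4$, close to the ridge $\chi=\pi/2$. There, either the radial
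curvature of the potential is large or angular fluctuations contribute
strongly to $\cP$. Both effects redden the spectrum, and in
Appendix~\ref{app:tilt} we prove
\begin{align}
 \boxed{\ \frac{N_\phi}{N}<\frac1{10}\quad\Longrightarrow\quad
 1-n_s\ge\frac{3}{10N_\phi}>\frac3N\ }
 \label{eq:bound2}
\end{align}
for all $\xi$, $m_\chi$, $\lambda$ and initial conditions. For $N\le61$ this
means $n_s<0.951$, more than $5\sigma$ below the CMB value in
Eq.~\eqref{eq:data} and more than $7\sigma$ below the value with DESI.

The same proof allows for a different counting of the last e-fold. It also
gives
\begin{align}
 \frac{N_\phi}{N}<\frac2{17}\quad\Longrightarrow\quad
 1-n_s\ge\frac{2}{7N_\phi}.
 \label{eq:bound2b}
\end{align}
Suppose that a trajectory is classified as Natural over 50 to 60 e-folds,
after a final stretch of at most one e-fold has been omitted. Restoring that
stretch gives $N_\phi/N<6/51=2/17$ and $N_\phi<7$. Then $n_s<0.9592$, which is
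still $2.8\sigma$ and $4.6\sigma$ below the two measured values. In addition,
Eq.~\eqref{eq:bound1} shows that no such trajectory exists for
$\xi\le7\times10^{-3}$.

\subsection{Tensor-to-scalar ratio and non-minimal coupling}

Angular fluctuations lower $r$ by the factor $1+T^2$, so one might expect them
to make very small $\xi$ viable. Their effect is limited by the differential
inequality
\begin{align}
 \frac{dS}{dn}\le2+\Bigl(\frac72+6\xi\Bigr)S ,
 \label{eq:dS}
\end{align}
which is derived in Appendix~\ref{app:tensor}. Integrating it from $S=0$ at
the origin gives, for trajectories of every type,
\begin{align}
 \boxed{\ r\ge\frac8N\,\frac{X}{e^X-1},\qquad X=(28+48\xi)\,\xi N\ }
 \label{eq:bound3}
\end{align}
The right-hand side decreases with both $\xi$ and $N$. For $N\le61$ it gives
$r>0.049$ at $\xi=10^{-3}$ and $r>0.035$ at $\xi=1.3\times10^{-3}$. The data
\eqref{eq:data} therefore require
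\begin{align}
 \xi>1.3\times10^{-3},
 \label{eq:xi}
\end{align}
whatever the soft-breaking mass and the initial angle.

The bound is saturated as $\xi\to0$ by quadratic inflation along $\chi=\pi/2$
with $\mu\to\infty$. On that line $r=32\xi(1-z)^2/[z(1+bz)]$ with
$z\simeq1-e^{-4\xi N}$, which gives $r\simeq0.034$ at $\xi=2.7\times10^{-3}$
and $N=60$. No argument using $r$ alone can thus improve Eq.~\eqref{eq:xi} by
much more than a factor of two.

\subsection{Mixed type on the plateau}

The two-field problem is solvable at leading order in large $N$ with $\xi$,
$\mu$ and $\chi_*<\pi/2$ fixed. In this limit $z_*\gg1$, and we have
$\beta\to1/b$, $q\to\mu w$ and $g\to\omega/b$, where $w=\sin^2\chi$.
Equation~\eqref{eq:I} becomes
\begin{align}
 b\mu\,w(1-w)\frac{dA}{dw}+(1-\mu w)A=1,\qquad A(0)=1 .
\end{align}
Its Taylor coefficients obey $(1+b\mu k)A_k=\mu[1+b(k-1)]A_{k-1}$. The
trajectory equation is now invariant under rescalings of $z$, so that
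$n=z\,\partial_zn$. We obtain
\begin{align}
 N=\frac{b\phi^2}{8}A,\qquad
 A={}_2F_1\Bigl(1,\frac1b;1+\frac1{b\mu};\sin^2\chi\Bigr),\qquad
 T=\frac{\sqrt b}{2}\,\partial_\chi\ln A .
\end{align}
The field space is a flat cylinder with canonical coordinates
$\sqrt{b/4\xi}\,\ln z$ and $\chi/\sqrt\xi$. The potential is constant at
leading order, and $d\chi/dN=b\mu A\sin2\chi/4N$. With the local
non-Gaussianity
$\frac65f_{\rm NL}=\nabla^iN\nabla^jN\nabla_i\nabla_jN/|\nabla N|^4$~\cite{LythRodriguez},
the observables are
\begin{align}
 r&=\frac{2b}{\xi N^2(1+T^2)},\\
 n_s&=1-\frac2N-\frac{b\mu A\sin2\chi}{4N}\,\partial_\chi\ln(1+T^2),\\
 f_{\rm NL}&=\frac5{6N}\left[1+\frac{\sqrt b\,T^2\,\partial_\chi T}{2(1+T^2)^2}\right].
\end{align}
The angle enters $n_s$ already at order $1/N$, unlike in multi-field
$\alpha$-attractors on a hyperbolic field space~\cite{Universality}. For
$\xi\to\infty$ at fixed $b\mu$ we have $T\to0$ and recover the strong-coupling
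attractor~\cite{KaiserSfakianakis}.

\paragraph{\underline{An elementary example}:}
For $\xi=1/6$ and $\mu=1/2$ we have $A=2/(1+\cos\chi)$ and
$T^2=\frac12\tan^2(\chi/2)$. Along a trajectory $N\propto(1-c)/c$, where
$c=\cos\chi$. Taking $\chi_*=\pi/3$ gives
\begin{align}
 n_s=1-\frac{44}{21N},\qquad r=\frac{144}{7N^2},\qquad
 f_{\rm NL}=\frac{85}{98N},
\end{align}
and Eq.~\eqref{eq:share} gives
\begin{align}
 \frac{N_\phi}{N}=1-\int_{1/2}^1\frac{2(1-c^2)\,dc}{1+4c^2-c^4}\simeq0.84 .
\end{align}
For $N=60$ this Mixed trajectory has $n_s\simeq0.965$ and $r\simeq0.006$, and
the observed amplitude requires $m_\chi\simeq8\times10^{-6}$ and
$\lambda\simeq4\times10^{-11}$. Here $z_*=30$, so we expect corrections of
about ten percent to $1-n_s$ and $r$. The spectral index is about $1\sigma$
below the CMB value. It shares the tension of ordinary Higgs-like inflation
with the value that includes DESI.

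\paragraph{\underline{The ridge}:}
On $\chi=\pi/2$ the model is Higgs-like inflation with an added mass term,
which is known to be able to raise $n_s$~\cite{Yin}. In the two-field model
this line is unstable. For $\mu<1$, Eq.~\eqref{eq:traj} shows that a small
deviation grows on the plateau as $\cos^2\chi\propto z^{-b\mu/(1-\mu)}$.
Staying on the ridge thus requires an initial angle tuned exponentially in
$\xi$ at fixed $\mu$.

\section{Summary}
\label{sec:summary}

We have derived three bounds on inflation from a non-minimally coupled complex
scalar with a soft-breaking mass, Eqs.~\eqref{eq:bound1}, \eqref{eq:bound2}
and \eqref{eq:bound3}. They hold for all couplings and initial conditions. For
$N\le61$, the Natural type does not exist at $\xi\le9\times10^{-3}$ and has
$n_s<0.951$ wherever it does exist. No trajectory of any type is viable at
$\xi\le1.3\times10^{-3}$. Of the three types allowed in Ref.~\cite{AIY}, only
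the Higgs and Mixed types remain, and we have given their predictions on the
plateau in closed form.

The bounds hold at leading order in slow roll, and their constants are not
claimed to be optimal. They do not cover a Planckian VEV, the different
breaking terms of Refs.~\cite{Atal,McDonough,Lorenzoni}, or curvature
perturbations generated after inflation. We have not revisited reheating and
leptogenesis, and the precise boundary of the Mixed region at $z_*\sim1$ still
requires a numerical evaluation of Eq.~\eqref{eq:I}.

\appendix

\section{Radial e-folding number}
\label{app:radial}

Here we prove Eq.~\eqref{eq:half}. Put $n_\phi=8\xi N_\phi$, $k=\beta t$,
$\rho=Q/z$ and $G=1/(1+\sin\chi)$. Along a trajectory $dQ=zs\,d\ell$,
$dn=z(1+s)\,d\ell$ and $d\ell=2\tan\chi\,d\chi$. Therefore
\begin{align}
 \frac1z\frac{d}{d\ell}(GQ-n_\phi)=Gs-\frac{ks^2(1+s)}{1+ks^2}-J,\qquad
 J=\frac{\rho\,G^2\cos^2\chi}{2\sin\chi}.
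 \label{eq:GQ}
\end{align}
This is negative for $-1<s\le0$. For $s>0$, since $G\le1$, it is at most
\begin{align}
 \frac{Gs-k(1+J)s^2-J}{1+ks^2},
\end{align}
which is non-positive if $4kJ(1+J)\ge G^2$. Using $\rho\ge(1+\beta)/2\beta$
from Eq.~\eqref{eq:Qz}, we find
\begin{align}
 \frac{4kJ(1+J)}{G^2}
 &=2\beta\rho\sin\chi+\beta\rho^2\,\frac{1-\sin\chi}{1+\sin\chi}\nonumber\\
 &\ge(1+\beta)\sin\chi+\frac{(1+\beta)^2}{4\beta}(1-\sin\chi)^2\nonumber\\
 &=1+\frac{[(1+\beta)(1-\sin\chi)-2\beta]^2}{4\beta}\ge1 .
\end{align}
Integrating Eq.~\eqref{eq:GQ} from the origin gives $n_\phi\ge GQ\ge Q/2$ at
every point. Since $n_\phi$ increases with $\ell$, Eq.~\eqref{eq:half}
follows.

\section{Scale dependence of the power spectrum}
\label{app:spectrum}

\subsection{Spectral index}

We use the derivative $D=z\,d/dn=q\,d/d\ell$ and the abbreviations
\begin{align}
 y=\frac1{1+bz},\qquad \gamma=y(q-p),\qquad
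 h=1-\frac{2q}{1+z}=\frac{z}{z+2\mu\sin^2\chi}>0 .
\end{align}
Then $Dz=\beta pz$, $Dt=q(1+t)$ and
\begin{align}
 g=y-\beta s(1+y),\qquad \frac{d\ln(z\beta)}{d\ell}=\beta s(1+y)-ys .
 \label{eq:gy}
\end{align}
Equation~\eqref{eq:I} now gives $d(z\beta I)/d\ell=z\beta[1+y(1-s)I]$. From
$zB=z-IF$ and $dF/d\ell=\partial_\ell F-gF$ we also get
$d(zB)/d\ell=-I\,\partial_\ell F$. These two relations read
\begin{align}
 D(zA)=z\beta(1+\gamma I),\qquad D(zB)=\frac{zh(A-1)}{t}>0 .
 \label{eq:transport}
\end{align}
Since $g<1$ we have $I\le e^\ell-1$, so $\omega I$ is bounded and $zB\to0$ as
$\ell\to0$. Hence $B>0$, and $zB$ increases with $\ell$. Also $A\ge1$ and
$A-B=\beta I/q\ge0$.

The radial and angular parts of $\cP$ are proportional to $V(1+bz)(zA)^2/z$
and $V(1+z)t(zB)^2/z$. Let $\Lambda_1$ and $\Lambda_2$ be their logarithmic
derivatives with respect to $D$. Then
\begin{align}
 1-n_s&=\frac{8\xi}{z}\Lambda,\qquad
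 \Lambda=\frac{\Lambda_1+T^2\Lambda_2}{1+T^2},
 \label{eq:Lambda}\\
 \Lambda_1&=\Lambda_V-\beta yp+2\,\frac{1+\gamma I}{Q'+I},\\
 \Lambda_2&=\Lambda_V-yp+q+\frac qt+\frac{2h(A-1)}{tB},
\end{align}
where $\Lambda_V=D\ln V=2yp^2+2q^2/[(1+z)t]$. Dropping positive terms gives
\begin{align}
 \Lambda_1\ge2\,\frac{1+\gamma I}{Q'+I}-\beta yp,\qquad
 \Lambda_2\ge q-\gamma p .
 \label{eq:lower}
\end{align}

\subsection{Tensor-to-scalar ratio}
\label{app:tensor}

Omitting $\Lambda_V$ from $\Lambda_1$ and $\Lambda_2$ gives the derivative of
$S$:
\begin{align}
 \frac{dS}{dn}&=(1+z)\bigl[2A+2hB(A-1)+q(1+t)B^2\bigr]\nonumber\\
 &\quad+2(q-p)A(A-1)-\beta p(A^2+tB^2).
\end{align}
We insert $(1+z)h=z-(q-p)$ together with $A=1+q(A-B)$ and $B=1-p(A-B)$, which
follow from $pA+qB=1$. The result is
\begin{align}
 \frac{dS}{dn}&=2+(q-p)\bigl[A^2+(A-1)(A-B)+tB^2\bigr]\nonumber\\
 &\quad+z\bigl[2A+2B(A-1)+q(1+t)B^2\bigr]+(1-\beta)p(A^2+tB^2).
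\end{align}
The first bracket is positive, and $q-p\le z$. Since $0<B\le A$ and $A\ge1$,
the sum of the two brackets is
\begin{align}
 2A^2+A+B(A-1)+qB^2+(1+q)tB^2\le(3+q)(A^2+tB^2).
\end{align}
Finally $(1-\beta)p\le6\xi z$, $3+q\le\frac72(1+z)$ and
$z(1+z)(A^2+tB^2)\le S$. This proves Eq.~\eqref{eq:dS}.

\section{Spectral index of Natural trajectories}
\label{app:tilt}

We prove Eqs.~\eqref{eq:bound2} and \eqref{eq:bound2b} together. The claim is
that $N_\phi<fN$ implies $1-n_s\ge L/2N_\phi$ for the two pairs $(f,L)$ in
Table~\ref{tab}. It suffices to show that, at horizon exit,
\begin{align}
 \Lambda\ge\Lambda_0\equiv\frac{2L}{1+Q'} .
 \label{eq:goal}
\end{align}
Indeed, Eqs.~\eqref{eq:Lambda}, \eqref{eq:Qz} and \eqref{eq:half} then give
$1-n_s\ge L/W_*\ge L/2N_\phi$. Note that $\Lambda_0\le L$.

\subsection{Preliminary estimates}

Define
\begin{align}
 \ell_0=\frac1{2f}-1,\qquad t_0=e^{\ell_0}-1,\qquad \gamma_0=0.31,\qquad
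 u(\nu,\ell)=\frac{e^{\nu\ell}-1}{\nu},
\end{align}
and put $x=\ell_*-\ell_0$. For $\nu>0$ we have $u\ge\ell$. The remaining
constants in Table~\ref{tab} are rounded so that
\begin{align}
 s_0^2t_0\ge\frac f{1-f},\qquad B_0\le1-s_0\,u(\gamma_0,\ell_0),\qquad
 M\ge\frac{L}{\gamma_0^2}\,e^{2\gamma_0\ell_0-2}.
\end{align}

\begin{table}[ht]
\centering
\begin{tabular}{ccccccc}
\hline
$f$ & $L$ & $\ell_0$ & $t_0$ & $s_0$ & $B_0$ & $M$\\
\hline
$1/10$ & $3/5$ & $4$ & $53.59\ldots$ & $0.0456$ & $0.638$ & $10.1$\\
$2/17$ & $4/7$ & $13/4$ & $24.79\ldots$ & $0.0734$ & $0.588$ & $6.04$\\
\hline
\end{tabular}
\caption{Constants for Eq.~\eqref{eq:bound2} (first row) and
Eq.~\eqref{eq:bound2b} (second row).}
\label{tab}
\end{table}

\paragraph{\underline{Initial angle}:}
At any point where $n_\phi<fn$, Eqs.~\eqref{eq:half} and \eqref{eq:n} give
$Q_{\max}/2f<n\le Q_{\max}+z_{\max}\ell$. Since $Q/z$ is increasing, this
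implies $\ell>\ell_0Q/z\ge\ell_0(1+Q')/2$. Consequently
\begin{align}
 \ell>\ell_0,\qquad Q'<\frac{2\ell}{\ell_0}-1<\ell,\qquad \beta t>t_0 .
 \label{eq:angle}
\end{align}
The last inequality holds because $(e^\ell-1)/(2\ell/\ell_0-1)$ increases for
$\ell\ge\ell_0>2$. In particular $x>0$ and $t_*\ge t_0e^x$.

\paragraph{\underline{Monotonicity}:}
The function $\omega$ increases with $\ell$. Near $\ell=0$ we have $s>0$. At a
zero of $s$ the radius is stationary, so $s$ is decreasing there. Thus $s$
changes sign at most once. By Eq.~\eqref{eq:g}, $g$ is negative for
$\omega\le0$, and it increases with both $z$ and $\omega$ for $\omega>0$. As
long as $s\ge0$, we therefore have
\begin{align}
 g(\ell')\le\max\{g(\ell),0\}\qquad\text{for }\ell'\le\ell .
 \label{eq:mono}
\end{align}

\paragraph{\underline{Bound on $u$}:}
Let $0<\nu<\gamma_0$ and $\theta=\nu/\gamma_0$. The function
$u(\nu,\ell)e^{-\gamma_0\ell}$ is largest at $e^{\nu\ell}=1/(1-\theta)$, where
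it equals $(1-\theta)^{1/\theta-1}/\gamma_0$. The inequality
$-\ln(1-\theta)\ge2\theta/(2-\theta)$ gives
$(1-\theta)^{2/\theta-1}\le e^{-2}$. Hence
\begin{align}
 L\Bigl(1-\frac\nu{\gamma_0}\Bigr)u(\nu,\ell_*)^2\le Me^{0.62x}.
 \label{eq:u}
\end{align}

\subsection{Outward motion at horizon exit}

Suppose that $s_*\le0$, and let $\ell_c\le\ell_*$ be the zero of $s$. On
$[\ell_c,\ell_*]$ the radius decreases with $\ell$, so $y\le y_*$ there. For
$\ell\le\ell_c$, Eqs.~\eqref{eq:mono} and \eqref{eq:gy} give
$g\le y_c\le y_*$. Thus $I_c\le u(y_*,\ell_c)$, and $B_c=1$.

For $\ell\ge\ell_c$ we have $B\ge1$. Using $d(zB)/d\ell\ge0$ and
$1/B=1+\beta sI/B$, we find
\begin{align}
 \frac{d}{d\ell}\frac IB\le1+\bigl[y+\beta s(1-y)\bigr]\frac IB
 \le1+y_*\frac IB .
\end{align}
At horizon exit this gives $A/B\le1+\beta u$ with $u=u(y_*,\ell_*)$. Since
$\beta u^2\ge1$ by Eq.~\eqref{eq:angle},
\begin{align}
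 T^2\ge\frac{\beta t}{(1+\beta u)^2}\ge\frac{t}{(1+u)^2}.
\end{align}

Because $p\le0$, Eq.~\eqref{eq:lower} gives
$\Lambda_1\ge2\min\{\beta,\gamma\}\ge2y$ and $\Lambda_2\ge1$. Hence
$\Lambda\ge L$ provided that
\begin{align}
 (L-2y)(1+u)^2\le(1-L)\,t .
\end{align}
This is trivial for $y\ge\gamma_0$. For $y<\gamma_0$ we have
$L-2y\le L(1-y/\gamma_0)$, and Eq.~\eqref{eq:u} bounds the left-hand side by
$(1+1/\ell_0)^2Me^{0.62x}$. The right-hand side is at least $(1-L)t_0e^x$. The
two prefactors compare as $15.8<21.4$ in the first row and $10.4<10.6$ in the
second. This proves Eq.~\eqref{eq:goal} for $s_*\le0$.

\subsection{Inward motion at horizon exit}

Suppose now that $s_*>0$, so that $s>0$ on the whole trajectory. Let $\ell_1$
minimize $n_\phi-fn$ on $[0,\ell_*]$. The minimum is negative, so
Eq.~\eqref{eq:angle} holds at $\ell_1$. Also $dn_\phi/dn\le f$ there, which by
Eq.~\eqref{eq:share} means $\beta_1t_1s_1^2\le f/(1-f)$. It follows that
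\begin{align}
 s_1\le s_0,\qquad \beta_1s_1\le s_0\sqrt{t_0/t_1}.
 \label{eq:s1}
\end{align}
When $s<1$ we have $\omega>-1$, and $s$ decreases with both $z$ and $\omega$.
Thus $s\le s_0$ on $[\ell_1,\ell_*]$.

From here on, unlabeled quantities are evaluated at horizon exit.
Equation~\eqref{eq:q} gives $2yq\le\beta$. Therefore $0<\gamma\le1/2$ and
$g\le y-\beta s\le y-2yp=\gamma$. By Eq.~\eqref{eq:mono},
\begin{align}
 I(\ell')\le u(\gamma,\ell')\qquad\text{for all }\ell'\le\ell_* .
 \label{eq:Iu}
\end{align}

Since $T^2=tB^2/[A(Q'+I)]$, the claim \eqref{eq:goal} is equivalent to
\begin{align}
 AY\le(\Lambda_2-\Lambda_0)\,tB^2,\qquad Y=(Q'+I)(\Lambda_0-\Lambda_1).
 \label{eq:goal2}
\end{align}
The right-hand side is positive, because $\Lambda_2\ge1-\frac32s_0>L$. We may
therefore assume $Y>0$.

\paragraph{\underline{Left-hand side}:}
Put $\kappa=s_0/(1-s_0)$, so that $yp\le\kappa\gamma$. In both rows
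$\kappa<0.08$ and $2-\kappa\ge L/\gamma_0$. Equation~\eqref{eq:lower} and
$A\le1+I$ give
\begin{align}
 Y\le2L\,\frac{Q'+I}{1+Q'}+\kappa\gamma(1+I)-2-2\gamma I .
\end{align}
This is negative for $I<1$. For $I\ge1$ we have $2(Q'+I)/(1+Q')\le1+I$, and so
\begin{align}
 Y\le L\Bigl(1-\frac\gamma{\gamma_0}\Bigr)I-C,\qquad C=1.96-L .
\end{align}
Thus $Y>0$ requires $\gamma<\gamma_0$. With $u=u(\gamma,\ell_*)\ge\ell_0+x$,
Eqs.~\eqref{eq:Iu} and \eqref{eq:u} now give
\begin{align}
 AY\le(1+u)\Bigl[L\Bigl(1-\frac\gamma{\gamma_0}\Bigr)u-C\Bigr]
 \le Me^{0.62x}-(C-L)(\ell_0+x)-C .
 \label{eq:left}
\end{align}

\paragraph{\underline{Right-hand side}:}
The ratio $u(\gamma_0,\ell)/\sqrt{e^\ell-1}$ decreases for $\ell\ge13/4$,
because $\gamma_0/(1-e^{-\gamma_0\ell})<1/2$ there. Equations~\eqref{eq:s1}
and \eqref{eq:Iu} then give $B_1=1-\beta_1s_1I_1\ge B_0$. On
$[\ell_1,\ell_*]$ the product $zB$ increases and $d\ln z/d\ell\le s_0$, so
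$B\ge B_0e^{-s_0x}$. With Eq.~\eqref{eq:lower} we obtain
\begin{align}
 (\Lambda_2-\Lambda_0)\,tB^2\ge
 \Bigl[1-L-\frac{(1+\gamma_0)s_0}{1+s_0}\Bigr]t_0B_0^2\,e^{(1-2s_0)x}.
 \label{eq:right}
\end{align}

\paragraph{\underline{Comparison}:}
For the two rows of Table~\ref{tab}, the bound \eqref{eq:right} exceeds the
bound \eqref{eq:left} by at least
\begin{align}
 \Delta_1(x)&=7.4\,e^{0.9x}+4.4+0.76x-10.1\,e^{0.62x},\\
 \Delta_2(x)&=2.9\,e^{0.853x}+4.04+0.81x-6.04\,e^{0.62x}.
\end{align}
All Taylor coefficients of $\Delta_1$ are positive. Those of $\Delta_2$ are
positive from the third order on, so for $x\ge0$
\begin{align}
 \Delta_2\ge0.9+(0.06x^3-0.47x)+(0.026x^4-0.11x^2)\ge0.9-0.51-0.12>0 .
\end{align}
This establishes Eq.~\eqref{eq:goal2} and completes the proof of
Eqs.~\eqref{eq:bound2} and \eqref{eq:bound2b}.

{\small
\begin{thebibliography}{99}
\bibitem{Balkenhol} L.~Balkenhol et al., ``Inflation at the end of 2025:
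Constraints on $r$ and $n_s$ using the latest CMB and BAO data,''
arXiv:2512.10613.
\bibitem{Freese} K.~Freese, J.~A.~Frieman and A.~V.~Olinto,
Phys.\ Rev.\ Lett.\ \textbf{65} (1990) 3233.
\bibitem{Bezrukov} F.~L.~Bezrukov and M.~Shaposhnikov,
Phys.\ Lett.\ B \textbf{659} (2008) 703, arXiv:0710.3755.
\bibitem{AIY} Y.~Abe, T.~Ito and K.~Yoshioka, ``Two-field inflation from one
complex scalar with symmetry breaking,'' arXiv:2407.12544.
\bibitem{Atal} A.~Ach\'ucarro, V.~Atal, M.~Kawasaki and F.~Takahashi,
``The two-field regime of natural inflation,'' arXiv:1510.08775.
\bibitem{McDonough} E.~McDonough, A.~H.~Guth and D.~I.~Kaiser, ``Nonminimal
couplings and the forgotten field of axion inflation,'' arXiv:2010.04179.
\bibitem{Lorenzoni} D.~L.~Lorenzoni, D.~I.~Kaiser and E.~McDonough, ``Natural
inflation with exponentially small tensor-to-scalar ratio,'' arXiv:2405.13881.
\bibitem{GBW} J.~Garc\'ia-Bellido and D.~Wands,
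Phys.\ Rev.\ D \textbf{53} (1996) 5437, arXiv:astro-ph/9511029.
\bibitem{Vernizzi} F.~Vernizzi and D.~Wands, ``Non-Gaussianities in two-field
inflation,'' arXiv:astro-ph/0603799.
\bibitem{GongLee} J.-O.~Gong and H.~M.~Lee, ``Large non-Gaussianity in
non-minimal inflation,'' arXiv:1105.0073.
\bibitem{Alabidi} L.~Alabidi and D.~H.~Lyth, ``Inflation models and
observation,'' arXiv:astro-ph/0510441.
\bibitem{Wenren} D.~Wenren, ``Tilt and tensor-to-scalar ratio in multifield
monodromy inflation,'' arXiv:1405.1411.
\bibitem{KimLiddle} S.~A.~Kim and A.~R.~Liddle, ``Nflation: non-Gaussianity in
the horizon-crossing approximation,'' arXiv:astro-ph/0608186.
\bibitem{SasakiStewart} M.~Sasaki and E.~D.~Stewart,
Prog.\ Theor.\ Phys.\ \textbf{95} (1996) 71, arXiv:astro-ph/9507001.
\bibitem{LythRodriguez} D.~H.~Lyth and Y.~Rodr\'iguez,
Phys.\ Rev.\ Lett.\ \textbf{95} (2005) 121302, arXiv:astro-ph/0504045.
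\bibitem{Universality} A.~Ach\'ucarro, R.~Kallosh, A.~Linde, D.-G.~Wang and
Y.~Welling, ``Universality of multi-field $\alpha$-attractors,''
arXiv:1711.09478.
\bibitem{KaiserSfakianakis} D.~I.~Kaiser and E.~I.~Sfakianakis, ``Multifield
inflation after Planck: The case for nonminimal couplings,'' arXiv:1304.0363.
\bibitem{Yin} W.~Yin, ``Higgs-like inflation under ACTivated mass,''
arXiv:2505.03004.
\end{thebibliography}
}

\end{document}
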